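\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers

\newcommand{\A}{\mathcal{A}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\prof}{\mathsf{prof}}
\newcommand{\Cert}{\mathsf{Cert}}
\newcommand{\pad}{\mathsf{pad}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\run}[2]{\xrightarrow{\,#1\,:\,#2\,}}

\title{Less Lookahead and Faster Solutions for Emerson-Lei Delay Games}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation - Automata over infinite objects}
\keywords{Delay games, lookahead, Emerson-Lei automata, Muller automata,
reactive synthesis}

\begin{document}
\maketitle

\begin{abstract}
In a delay game, the system sees a finite part of the future input before it
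produces each output. For specifications given by deterministic parity
automata, these games are \textsc{ExpTime}-complete and exponential lookahead
suffices. For deterministic Rabin, Streett and Muller automata, the known upper
bounds are doubly exponential, and Klein and Zimmermann asked whether they are
optimal. We show that they are not. Adapting the large-step games and lazy
records that Hausmann and Piterman developed for obliging games, we summarize a
whole block of a play by a single color. It follows that delay games are
\textsc{ExpTime}-complete for all three types of automata, and even for
deterministic Emerson-Lei automata. For $n$ states and $d$ colors, lookahead
$2(d+1)^{2n^2}$ suffices, and lookahead $d^{\Omega(n)}$ can be necessary.
\end{abstract}

\section{Intro}

Reactive synthesis is commonly modelled as a game of infinite duration in which
the environment (player $\forall$) and the system (player $\exists$) take turns
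choosing input and output letters~\cite{BL69}. The system wins if the resulting
word satisfies a given specification. Strict alternation is too restrictive for
systems that can buffer their input, as such systems may base an output on
inputs with later positions.

\emph{Delay games}~\cite{HL72} model this ability by letting player $\forall$
move ahead of player $\exists$. Two questions arise for each way of presenting
specifications. How hard is it to decide whether player $\exists$ wins with
\emph{some} amount of lookahead? And how much lookahead, that is, how large a
buffer, does the player need? The first question also asks whether the
specification is implemented by a continuous function~\cite{HKT12}.

For deterministic parity automata, Holtmann, Kaiser and Thomas~\cite{HKT12} gave
doubly exponential upper bounds for both questions. Klein and
Zimmermann~\cite{KZ16} lowered them to exponential ones, and proved
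\textsc{ExpTime}-hardness and an exponential lower bound on the lookahead
already for safety automata. Nondeterminism adds one exponent, and LTL
specifications add two~\cite{KZ16b}.

The other classical acceptance conditions have remained open. A deterministic
Rabin, Streett or Muller automaton can be exponentially smaller than every
equivalent deterministic parity automaton, so translating it gives doubly
exponential bounds. The direct construction~\cite{KZ16,WZ20} is no better. It
cuts the input into blocks and records all \emph{sets} of colors that player
$\exists$ can visit within a block, which yields doubly exponentially many types
of blocks. In the conclusion of~\cite{KZ16}, Klein and Zimmermann ask whether
the upper bounds for Rabin, Streett and Muller automata are optimal. Winter and
Zimmermann~\cite{WZ22} later showed that the second exponent is unavoidable for
deterministic \emph{weak} Muller automata with acceptance given by a formula;
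there, acceptance depends on the states visited at least once. To our knowledge,
the gap for the standard conditions has not been narrowed.

We close this gap with an idea from another setting. Hausmann and
Piterman~\cite{HP24} solve obliging games by a large-step game in which one
player commits to a certificate for a long-term behavior and the opponent
chooses an exit from it. They keep the number of exits small by a \emph{lazy}
later-appearance record, which registers only one of the colors visited on the
way to the exit. Our results are as follows.
\begin{itemize}
\item We reduce delay games for deterministic Emerson-Lei automata, which
subsume Rabin, Streett and Muller automata, to parity games of singly
exponential size. Player $\forall$ commits to a certificate for an arbitrarily
long input block, and player $\exists$ then chooses an exit from the
\emph{previous} block. Thus a block is summarized before the record is up to
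date. We show that lazy records tolerate this.
\item We prove that if player $\exists$ wins at all, then lookahead
$2(d+1)^{2n^2}$ suffices, where $n$ is the number of states and $d$ the number
of colors. The dependence on $d$ drops from doubly exponential to polynomial.
A lower bound of $d^{\Omega(n)}$ shows that the degree of this polynomial has to
grow with $n$.
\item We decide the winner in time
$2^{\mathcal{O}(n^2d+d\log d)}\cdot\poly(|\A|)$ for an automaton $\A$. The
problem is therefore \textsc{ExpTime}-complete for deterministic Rabin, Streett,
Muller and Emerson-Lei automata. Within the same time, the least sufficient
lookahead can be approximated up to a factor of two.
\end{itemize}
The scheme of playing with types of blocks, one block ahead, is due
to~\cite{HKT12,KZ16}. The lazy record is taken from~\cite{HP24} and refines the
classical record of~\cite{GH82}. What we add is a way to combine the two
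(Lemma~\ref{lem:report}) and a pumping argument that needs only polynomially
many letters in terms of $d$ (Lemma~\ref{lem:exist}).\medskip

\emph{Structure.} Section~\ref{sec:prelim} fixes notation. In
Section~\ref{sec:reports} we show that one color per block determines
acceptance. Section~\ref{sec:cert} introduces certificate games and derives the
bounds on the lookahead, and Section~\ref{sec:solve} gives the algorithm. The
proofs of the two lower bounds are in the appendix.

\section{Preliminaries}\label{sec:prelim}

We fix finite nonempty alphabets $\Sigma_I$ of inputs and $\Sigma_O$ of outputs
and put $\Sigma=\Sigma_I\times\Sigma_O$. For an input word $x$ and an output
word $y$ of the same finite or infinite length, $x\otimes y$ is the word of
pairs of their letters. Positions in words are counted from $0$. A \emph{block}
is a word in $\Sigma_I^+$.\medskip

\noindent\emph{Emerson-Lei automata.}
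A \emph{deterministic Emerson-Lei automaton} over a finite set $C$ of colors is
a tuple $\A=(\Sigma,Q,\delta,q_\iota,\gamma,\varphi)$. Here $Q$ is a finite set
of states, $q_\iota\in Q$ is initial, $\delta:Q\times\Sigma\to Q$ is total,
$\gamma:Q\times\Sigma\to 2^C\setminus\{\emptyset\}$ colors the transitions, and
$\varphi$ is a Boolean formula over atoms $\Inf~c$ and $\Fin~c$ for $c\in C$.
For $D\subseteq C$ we write $D\models\varphi$ if $\varphi$ holds when $\Inf~c$
is read as $c\in D$ and $\Fin~c$ as $c\notin D$. An infinite word is
\emph{accepted} if the set of colors that occur infinitely often on its run
satisfies $\varphi$. Nonemptiness of the color sets can always be achieved by
adding one color that $\varphi$ does not mention.

The size $|\A|$ counts the transition table, the coloring and the formula.
Throughout, $n=|Q|$ and $d=|C|$. A Rabin or Streett automaton with $h$ pairs is
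an Emerson-Lei automaton with $d=2h+1$. A Muller automaton with a table of
accepting sets of states is one with $d=n$: color each transition by its source
and take one disjunct per entry of the table. In a parity automaton each
transition has one color, which is a number, and the largest color that occurs
infinitely often must be even.

For a block $x$ and $y\in\Sigma_O^{|x|}$, we write $q\run{x\otimes y}{D}q'$ if
the run from $q$ on $x\otimes y$ ends in $q'$ and $D$ is the union of the color
sets on its transitions. Following~\cite{HP24}, we call $D$ the
\emph{fingerprint} of this run.\medskip

\noindent\emph{Delay games.}
Let $f:\mathbb{N}\to\mathbb{N}\setminus\{0\}$. In round $j=0,1,\ldots$ of the
\emph{delay game} $\Gamma_f(\A)$, player $\forall$ chooses $f(j)$ input letters
and then player $\exists$ chooses one output letter. This produces words
$\alpha\in\Sigma_I^\omega$ and $\beta\in\Sigma_O^\omega$, and player $\exists$
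wins the play if $\A$ accepts $\alpha\otimes\beta$. A strategy for player
$\exists$ thus determines the output at position $j$ from the first
$F(j):=f(0)+\cdots+f(j)$ inputs. The player \emph{wins} $\Gamma_f(\A)$ if some
strategy wins all plays that follow it.

If $f(0)=k$ and $f(j)=1$ for all $j>0$, we write $\Gamma_k(\A)$ and call $k$ the
\emph{lookahead}. Then the output at position $j$ depends on the first $j+k$
inputs. To \emph{solve} the delay game for $\A$ is to decide whether player
$\exists$ wins $\Gamma_f(\A)$ for some $f$.

\begin{example}
Let $\Sigma_I=\Sigma_O=\{0,1\}$. Consider a two-state automaton that stores the
last output and emits the color $\mathit{hit}$ if the current input equals the
stored letter, and $\mathit{miss}$ otherwise. Let $\varphi=\Fin~\mathit{miss}$.
Player $\exists$ loses with lookahead $1$, as player $\forall$ can contradict
every output. With lookahead $2$, player $\exists$ wins by copying the next
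input.
\end{example}

\noindent\emph{Parity games.}
A \emph{parity game} is played on a finite graph without dead ends, possibly
with parallel moves. Each node belongs to one of the two players, who chooses
the next move, and each move has a priority. Player $\exists$ wins a play if the
largest priority that occurs infinitely often is even. The winner from a node
has a positional winning strategy~\cite{EJ91}. Games with $K$ nodes and
priorities in $\{1,\ldots,m\}$, placed on the nodes, can be solved in time
polynomial in $K$ provided that $m<\log K$~\cite{CJKLS22}.

\section{Reporting One Color per Block}\label{sec:reports}

Suppose that the input is cut into blocks. In answering a block, player
$\exists$ chooses an \emph{exit} from it, consisting of a fingerprint and a
target state. There can be $n(2^d-1)$ exits, and the type of a block has to say
which of them are available. We now show that the fingerprint can be replaced by
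one of its colors, which leaves only $nd$ exits.

A \emph{record} is a permutation $\pi$ of $C$, written as a list, and $\Pi$ is
the set of all records. We write $\pos_\pi(c)\in\{1,\ldots,d\}$ for the position
of $c$ in $\pi$, and $\pi[p]$ for the set of the first $p$ colors. The record
$\pi@c$ results from $\pi$ by moving $c$ to the front. The \emph{report}
$\rep_\pi(D)$ of a nonempty set $D\subseteq C$ is the element of $D$ with the
largest position in $\pi$. Finally, for $p=\pos_\pi(c)$ we put
\[
\Omega(\pi,c)=\begin{cases}2p&\text{if }\pi[p]\models\varphi,\\
2p+1&\text{otherwise.}\end{cases}
\]

The lazy record of~\cite{HP24} is updated from $\pi$ to $\pi@\rep_\pi(D)$. In a
delay game, however, player $\forall$ has to present block $i$ before player
$\exists$ has answered block $i-1$, so the current record is not yet known at
that time. We therefore compute each report from the \emph{preceding} record.

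\begin{lemma}[Late reports]\label{lem:report}
Let $D_1,D_2,\ldots$ be nonempty subsets of $C$, and let $J$ be the set of
colors that belong to infinitely many of them. Let records $\pi_0,\pi_1,\ldots$
and colors $c_0,c_1,\ldots$ satisfy
\[
\pi_{i+1}=\pi_i@c_i\quad(i\geq 0),\qquad
c_i=\rep_{\pi_{i-1}}(D_i)\quad(i\geq 1).
\]
Then $J\models\varphi$ if and only if the largest number that occurs infinitely
often in the sequence $(\Omega(\pi_i,c_i))_{i\geq 0}$ is even.
\end{lemma}

\begin{proof}
Let $I$ be the set of colors that equal $c_i$ for infinitely many $i$, and put
$p=|I|\geq 1$. Choose $i_0$ such that $c_i\in I$ for all $i\geq i_0$. Choose
$i_1>i_0$ such that every color in $I$ equals $c_i$ for some $i_0\leq i<i_1$.
From step $i_0$ on, no color outside $I$ is moved to the front, and by step
$i_1$ every color in $I$ has been moved there. Hence $\pi_i[p]=I$ for all
$i\geq i_1$.

We claim that $I=J$. As $c_i\in D_i$ for $i\geq 1$, we have $I\subseteq J$. For
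$i>i_1$, the color $c_i$ lies in $I=\pi_{i-1}[p]$ and has the largest position
in $\pi_{i-1}$ among the elements of $D_i$. So $D_i\subseteq\pi_{i-1}[p]=I$,
which gives $J\subseteq I$.

For $i\geq i_1$ we have $\pos_{\pi_i}(c_i)\leq p$. Equality holds infinitely
often: the color at position $p$ stays there until it is reported, and it is
eventually reported because it belongs to $I$. Positions below $p$ yield
priorities below $2p$. Since $\pi_i[p]=J$ for $i\geq i_1$, the largest recurring
priority is $2p$ if $J\models\varphi$, and $2p+1$ otherwise.
\end{proof}

\begin{example}
Let $C=\{a,b\}$, $\pi_0=(a,b)$, $c_0=a$, and $D_i=\{a,b\}$ for all $i\geq1$. If
the record were never updated, only $b$ would be reported. With late updates,
the reports $c_1,c_2,\ldots$ are $b,b,a,a,b,b,\ldots$, so both colors recur.
\end{example}

\begin{remark}
A color that occurs in a block without being reported is lost. This is harmless
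because a color that matters occurs again. For weak Muller conditions a single
occurrence matters, which is why our results are consistent with the lower
bounds in~\cite{WZ22}.
\end{remark}

\section{Reducing Emerson-Lei Delay Games to Finite Games}\label{sec:cert}

With unbounded lookahead, player $\exists$ can wait for a block of any length
before answering the preceding one. The relevant large steps of player $\forall$
are therefore those behaviors that can be sustained for arbitrarily long. We
represent them by certificates.

\subsection{Certificates from Blocks}

\begin{definition}[Profiles and certificates]
The \emph{profile} of a block $x$ under a record $\pi$ is
\[
\prof_\pi(x)=\{(q,\rep_\pi(D),q')\mid q\run{x\otimes y}{D}q'
\text{ for some }y\in\Sigma_O^{|x|}\}\subseteq Q\times C\times Q.
\]
A \emph{certificate} for $\pi$ is a set that equals $\prof_\pi(x)$ for
arbitrarily long blocks $x$. We write $\Cert(\pi)$ for the set of these
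certificates. For a profile $r$ and $q\in Q$, the set of \emph{exits} from $q$
is $r(q)=\{(c,q')\mid(q,c,q')\in r\}$.
\end{definition}

The sets $r(q)$ are nonempty because $\delta$ is total. There are at most
$2^{n^2d}$ profiles, and a direct pigeonhole argument shows that every block of
about that length has a certificate as its profile. Much shorter blocks suffice.
We put
\[
N:=(d+1)^{2n^2}.
\]

\begin{lemma}[Certificate existence]\label{lem:exist}
If $|x|\geq N$, then $\prof_\pi(x)\in\Cert(\pi)$ for every record $\pi$.
\end{lemma}

\begin{proof}
Fix $\pi$. For a block $z$, define a $Q\times Q$ matrix $M(z)$ with entries in
$\{1,\ldots,d,\infty\}$ by
\[
M(z)(q,q')=\min\{\pos_\pi(c)\mid(q,c,q')\in\prof_\pi(z)\},
\]
where $\min\emptyset=\infty$. For the empty word, let $M(\epsilon)$ be $0$ on
the diagonal and $\infty$ elsewhere. Thus, for $1\leq p\leq d$, we have
$M(z)(q,q')\leq p$ if and only if some run with input $z$ leads from $q$ to $q'$
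and visits only colors in $\pi[p]$. Consequently,
\[
M(zz')(q,q'')=\min_{q'\in Q}\max\bigl(M(z)(q,q'),\,M(z')(q',q'')\bigr),
\]
so $M(zz')$ is determined by $M(z)$ and $M(z')$.

We first show that $\prof_\pi(z)$ is determined by the set
\[
T(z)=\{(M(z'),a,M(z''))\mid z=z'az'',\ a\in\Sigma_I\}.
\]
A run has report $c$ exactly if one of its transitions has report $c$ and all
its other transitions have only colors in $\pi[\pos_\pi(c)]$. Hence
$(q,c,q')\in\prof_\pi(z)$ if and only if there are $(M',a,M'')\in T(z)$ and
$(s,c,s')\in\prof_\pi(a)$ such that $M'(q,s)\leq\pos_\pi(c)$ and
$M''(s',q')\leq\pos_\pi(c)$.

Now consider the $|x|-1$ ways of writing $x=zz'$ with nonempty $z$ and $z'$. Put
$L=(d+1)^{n^2}\geq 2$. No block has the matrix with all entries $\infty$, so the
pair $(M(z),M(z'))$ takes at most $(L-1)^2<L^2-1\leq|x|-1$ values. Two of the
factorizations thus give the same pair. That is, $x=uvw$ for blocks $u,v,w$ with
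$M(u)=M(uv)$ and $M(vw)=M(w)$. By induction,
\begin{equation}\label{eq:pump}
M(uv^j)=M(u)\quad\text{and}\quad M(v^jw)=M(w)\qquad\text{for all }j\geq 0.
\end{equation}
Let $j\geq 1$. By~\eqref{eq:pump}, the positions of $uv^jw$ contribute the
following triples to $T(uv^jw)$.
\begin{itemize}
\item A position in $u=u'au''$ contributes $(M(u'),a,M(u''w))$.
\item A position in any copy of $v=v'av''$ contributes $(M(uv'),a,M(v''w))$.
\item A position in $w=w'aw''$ contributes $(M(uw'),a,M(w''))$.
\end{itemize}
None of these depends on $j$. So $T(uv^jw)=T(x)$, and therefore
$\prof_\pi(uv^jw)=\prof_\pi(x)$, for all $j\geq 1$.
\end{proof}

\subsection{Certificate Games and Smaller Lookahead}

The \emph{certificate game} $C(\A)$ is the following parity game. The nodes of
player $\forall$ are the pairs $(\pi,R)$ of a record $\pi$ and a nonempty set
$R\subseteq C\times Q$. The set $R$ holds the exits from the block that player
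$\exists$ has not yet answered. The nodes of player $\exists$ are the triples
$(\pi,R,r)$ with $r\in\Cert(\pi)$. The moves are
\begin{align*}
(\pi,R)&\longrightarrow(\pi,R,r)
 &&\text{for each }r\in\Cert(\pi),&&\text{with priority }1,\\
(\pi,R,r)&\longrightarrow(\pi@c,r(q))
 &&\text{for each }(c,q)\in R,&&\text{with priority }\Omega(\pi,c).
\end{align*}
By Lemma~\ref{lem:exist}, $\Cert(\pi)\neq\emptyset$, so there are no dead ends.
We fix any record $\pi_0$ and any color $c_0$. The initial node is $(\pi_0,R_0)$
with $R_0=\{(c_0,q_\iota)\}$.

We use the following notation for plays. Round $i\geq 0$ starts at
$(\pi_i,R_i)$. Player $\forall$ picks $r_{i+1}\in\Cert(\pi_i)$, player $\exists$
picks $(c_i,q_{i+1})\in R_i$, and the round ends at
\[
(\pi_{i+1},R_{i+1})=(\pi_i@c_i,\ r_{i+1}(q_{i+1})).
\]
Player $\exists$ has no choice in round $0$, and $q_1=q_\iota$.

\begin{theorem}\label{thm:main}
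For every deterministic Emerson-Lei automaton $\A$, the following are
equivalent:
\begin{enumerate}
\item player $\exists$ wins $\Gamma_f(\A)$ for some $f$;
\item player $\exists$ wins $C(\A)$ from the initial node;
\item player $\exists$ wins $\Gamma_{2N}(\A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We say that a word $(x_1\otimes y_1)(x_2\otimes y_2)\cdots$, with blocks $x_i$,
\emph{matches} a play of $C(\A)$ if for every $i\geq 1$ there is a set $D_i$
such that
\begin{equation}\label{eq:match}
q_i\run{x_i\otimes y_i}{D_i}q_{i+1}\qquad\text{and}\qquad
c_i=\rep_{\pi_{i-1}}(D_i).
\end{equation}
In this case the runs in~\eqref{eq:match} compose to the run of $\A$ on the
word. A color recurs on that run exactly if it lies in infinitely many $D_i$. By
Lemma~\ref{lem:report}, a matching word is thus accepted if and only if player
$\exists$ wins the play.\medskip

\emph{Item 1 implies item 2.} Let $\tau$ be a winning strategy in
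$\Gamma_f(\A)$. While playing $C(\A)$, player $\exists$ builds an input word and
consults $\tau$. When player $\forall$ picks $r_{i+1}\in\Cert(\pi_i)$ in round
$i\geq 0$, player $\exists$ selects a block $x_{i+1}$ with
\[
\prof_{\pi_i}(x_{i+1})=r_{i+1}\qquad\text{and}\qquad
|x_{i+1}|\geq F(|x_1\cdots x_i|).
\]
Such a block exists by the definition of certificates. As $F$ is increasing, the
word $x_1\cdots x_{i+1}$ determines the outputs of $\tau$ at all positions of
$x_1\cdots x_i$.

If $i=0$, player $\exists$ takes the only move. If $i\geq 1$, let $y_i$ consist
of the outputs of $\tau$ at the positions of $x_i$, and define $D_i$, $q_{i+1}$
and $c_i$ by~\eqref{eq:match}. Since $r_i=\prof_{\pi_{i-1}}(x_i)$, we have
$(c_i,q_{i+1})\in r_i(q_i)=R_i$, and player $\exists$ takes this move. The word
$(x_1\otimes y_1)(x_2\otimes y_2)\cdots$ matches the resulting play. It is
accepted because it follows $\tau$. Hence player $\exists$ wins the
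play.\medskip

\emph{Item 2 implies item 3.} Let $\sigma$ be a positional winning strategy in
$C(\A)$. In $\Gamma_{2N}(\A)$, player $\exists$ cuts the input into blocks
$x_1,x_2,\ldots$ of length $N$ and simulates a play of $C(\A)$ that follows
$\sigma$. In round $i$ of this play, player $\forall$ is made to pick
$r_{i+1}=\prof_{\pi_i}(x_{i+1})$. This is a legal move by Lemma~\ref{lem:exist}.

For $i\geq1$, the first output for $x_i$ has position $(i-1)N$. When it is due,
the first $(i+1)N$ inputs are known, and these are the blocks
$x_1,\ldots,x_{i+1}$. So rounds $0,\ldots,i$ can be simulated, and $\sigma$
yields a pair $(c_i,q_{i+1})\in R_i=r_i(q_i)$. Since
$r_i=\prof_{\pi_{i-1}}(x_i)$, some $y_i\in\Sigma_O^N$ satisfies~\eqref{eq:match}
for a suitable $D_i$. Player $\exists$ outputs $y_i$ during the next $N$ rounds
of the delay game. The resulting word matches a play that follows $\sigma$, so
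it is accepted.\medskip

Item 3 is a special case of item 1.
\end{proof}

The strategy from the second implication needs little memory beyond its input
buffer.

\begin{corollary}\label{cor:look}
If player $\exists$ wins $\Gamma_f(\A)$ for some $f$, then the player wins with
lookahead $2(d+1)^{2n^2}$. The winning strategy can be chosen to compute each
output block, and its next memory value, from two consecutive input blocks and
one of $n\cdot d\cdot d!$ memory values.
\end{corollary}

\begin{proof}
Before answering $x_i$, store $(\pi_{i-1},c_{i-1},q_i)$. Together with $x_i$ and
$x_{i+1}$, this determines the node $(\pi_i,R_i,r_{i+1})$. It therefore
determines the move of $\sigma$, a choice of $y_i$, and the next memory value.
\end{proof}

Table~\ref{tab:look} compares this bound with those obtained from the earlier
constructions. Exponential lookahead is necessary already for safety
automata~\cite{KZ16}, so the worst-case lookahead is singly exponential in every
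row.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
acceptance condition & lookahead via \cite{KZ16,KZ16b,WZ20} & lookahead here\\
\hline\hline
parity, $d$ colors & $2^{\mathcal{O}(n^2d)}$ & $2(d+1)^{2n^2}$\\\hline
Rabin or Streett, $h$ pairs & $2^{n^2 2^{\mathcal{O}(h)}}$
 & $2(2h+2)^{2n^2}$\\\hline
Muller, over states & $2^{\mathcal{O}(n^2 2^n)}$ & $2(n+1)^{2n^2}$\\\hline
Emerson-Lei, $d$ colors & $2^{\mathcal{O}(n^2 2^d)}$ & $2(d+1)^{2n^2}$\\\hline
\end{tabular}
\caption{Sufficient lookahead for deterministic automata with $n$ states.}
\label{tab:look}
\end{table}

For a fixed number of states, our bound is polynomial in the number of colors.
The degree cannot be independent of the number of states. We show this by
turning the binary counter behind the lower bound of~\cite{KZ16} into a counter
with a larger base, whose digits are compared by the acceptance condition.

\begin{proposition}\label{prop:lower}
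For all $m,t\geq 1$ there is a deterministic parity automaton with $2m+3$ states
and $2t$ colors on its transitions for which player $\exists$ wins with some
lookahead, but not with any lookahead $k\leq(t+1)^m$.
\end{proposition}

\section{Solving Certificate Games in Exponential Time}\label{sec:solve}

Certificates were defined by a condition on infinitely many blocks. As
in~\cite{HP24}, their existence comes down to finding lassos in a graph. Here
the whole game is of singly exponential size, so we can afford to construct it
explicitly.

\subsection{Computing certificates}

\begin{lemma}\label{lem:compute}
For every record $\pi$, the set $\Cert(\pi)$ can be computed in time
$2^{\mathcal{O}(n^2d)}\cdot\poly(|\A|)$.
\end{lemma}

\begin{proof}
For $r,r'\subseteq Q\times C\times Q$, put
\[
r\cdot r'=\{(q,\rep_\pi(\{c,c'\}),q'')\mid
(q,c,q')\in r\text{ and }(q',c',q'')\in r'\text{ for some }q'\}.
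\]
We have $\rep_\pi(D\cup D')=\rep_\pi(\{\rep_\pi(D),\rep_\pi(D')\})$, and hence
$\prof_\pi(xx')=\prof_\pi(x)\cdot\prof_\pi(x')$.

Let $H_\pi$ be the graph whose nodes are a source and all subsets of
$Q\times C\times Q$. For each $a\in\Sigma_I$, it has an $a$-labelled edge from
the source to $\prof_\pi(a)$, and one from every subset $r$ to
$r\cdot\prof_\pi(a)$. The path from the source that is labelled by a block $x$
ends in $\prof_\pi(x)$. So $r$ is a certificate if and only if arbitrarily long
paths lead from the source to $r$. This holds if and only if some path from the
source to $r$ visits a node that lies on a cycle. The graph has $2^{n^2d}+1$
nodes, and both its construction and this test fit the time bound.
\end{proof}

\subsection{Faster solution of delay games}

\begin{theorem}\label{thm:solve}
Delay games for deterministic Emerson-Lei automata $\A$ with $n$ states and $d$
colors can be solved in time
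$2^{\mathcal{O}(n^2d+d\log d)}\cdot\poly(|\A|)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to solve $C(\A)$. This game has at most
$d!\cdot 2^{nd}\cdot(1+2^{n^2d})$ nodes, and its priorities lie in
$\{1,\ldots,2d+1\}$. Each priority is found by one evaluation of $\varphi$, so
by Lemma~\ref{lem:compute} the game can be built within the stated time.

Subdivide each move by a node that carries its priority, and give all other
nodes priority $1$. If necessary, add unreachable nodes with self-loops until
there are at least $2^{2d+2}$ nodes. The resulting game has
$K=2^{\mathcal{O}(n^2d+d\log d)}$ nodes, and $2d+1<\log K$. It can therefore be
solved in time polynomial in $K$~\cite{CJKLS22}.
\end{proof}

Klein and Zimmermann~\cite{KZ16} proved that solving delay games is
\textsc{ExpTime}-hard for deterministic safety automata, which accept a word if
its run visits only safe states. After the unsafe states are merged into a sink,
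such an automaton is a Rabin and a Streett automaton with one pair. For Muller
automata one more step is needed, since a table listing all sets of safe states
is exponentially large.

\begin{lemma}\label{lem:muller}
Solving delay games is \textsc{ExpTime}-hard for deterministic Muller automata
whose table consists of two explicitly listed sets of states.
\end{lemma}

Together with Theorem~\ref{thm:solve}, these lower bounds determine the
complexity in all cases.

\begin{corollary}
Solving delay games is \textsc{ExpTime}-complete for each of the classes of
deterministic Rabin, Streett, Muller and Emerson-Lei automata.
\end{corollary}

Zimmermann~\cite{Z22} approximates the least sufficient lookahead for parity
automata by playing with blocks of a prescribed length. With late reports, that
approach extends to all the conditions above.

\begin{corollary}
Suppose that player $\exists$ wins $\Gamma_f(\A)$ for some $f$, and let $k^*$ be
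the least lookahead with which the player wins. A number $k$ with
$k^*\leq k\leq 2k^*$ can be computed within the time bound of
Theorem~\ref{thm:solve}.
\end{corollary}

\begin{proof}
For $\ell\geq1$, define $C_\ell(\A)$ like $C(\A)$, with $\Cert(\pi)$ replaced by
$\{\prof_\pi(x)\mid|x|=\ell\}$. We rerun the proof of Theorem~\ref{thm:main}
with all blocks of length $\ell$.

If player $\exists$ wins $\Gamma_\ell(\A)$, then the player wins $C_\ell(\A)$.
Indeed, the first implication only needs that $x_1\cdots x_{i+1}$ determines the
outputs for $x_1\cdots x_i$, and this holds for lookahead $\ell$. If player
$\exists$ wins $C_\ell(\A)$, then the player wins $\Gamma_{2\ell}(\A)$. This is
the second implication, in which the simulated moves are now legal by
definition.

So the least $\ell$ for which player $\exists$ wins $C_\ell(\A)$ satisfies
$\ell\leq k^*\leq 2\ell$, and we return $k=2\ell$. To find $\ell$, we try all
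values up to $2N=2^{\mathcal{O}(n^2d)}$. The profiles needed for $C_\ell(\A)$
are the endpoints of the paths of length $\ell$ from the source of $H_\pi$, and
each game is solved as in Theorem~\ref{thm:solve}.
\end{proof}

\section{Conclusion}

We have shown that the succinctness of Rabin, Streett, Muller and Emerson-Lei
conditions does not add an exponent to delay games with deterministic automata.
These games are \textsc{ExpTime}-complete, and exponential lookahead is both
sufficient and, in the worst case, necessary. This answers the question of Klein
and Zimmermann. The reason is that a large step needs to reveal only one of its
colors, and that this color may be selected by a record that is one step out of
date.

Two questions remain. Our bounds place the worst-case lookahead between
$d^{\Omega(n)}$ and $d^{\mathcal{O}(n^2)}$ for $d\geq 2$, and we have not
determined the exact exponent. Also, our reduction is specific to deterministic
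automata. For nondeterministic Emerson-Lei automata, we do not know how to
improve on the triply exponential bounds that follow from determinization.

\clearpage
\section{Appendix}

\noindent\textbf{Proof of Proposition~\ref{prop:lower} (Lower bound on the
lookahead):}

\begin{proof}
Let $\Sigma_I=\{1,\ldots,m+1\}\times\{1,\ldots,t\}$. A letter $(j,s)$ has
\emph{level} $j$ and \emph{value} $s$. A \emph{bad pair of level $j$} in a word
consists of a position with a letter $(j,s)$ and a later position with a letter
$(j,s')$, such that $s'\geq s$ and all letters in between have levels below $j$.

A word without bad pairs whose levels are at most $j$ has length at most
$(t+1)^j-1$. This follows by induction on $j$: the values of its letters of
level $j$ strictly decrease, so there are at most $t$ such letters, and they cut
the word into at most $t+1$ words with lower levels. The bound is attained by
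\[
w_0=\epsilon,\qquad
w_j=w_{j-1}\,(j,t)\,w_{j-1}\,(j,t-1)\cdots w_{j-1}\,(j,1)\,w_{j-1},
\]
which contains no bad pair.

\emph{The automaton.} Let $\Sigma_O=\{0,\ldots,m+1\}$. The states are the
initial state $\iota$ and states $\mathit{wait}_j$ and $\mathit{open}_j$ for
$1\leq j\leq m+1$. The colors are $1,\ldots,2t$.
\begin{itemize}
\item From $\iota$, an output $j\geq 1$ leads to $\mathit{wait}_j$ with color
$1$.
\item From $\mathit{wait}_j$, an input $(j,s)$ with a nonzero output leads to
$\mathit{open}_j$ with color $2s-1$.
\item From $\mathit{open}_j$, an input $(j,s')$ leads to $\iota$ with color
$2s'$, and an input of level above $j$ leads to $\iota$ with color $1$.
\end{itemize}
All other transitions are self-loops with color $1$. An \emph{attempt} is a part
of a run from leaving $\iota$ to the next return to $\iota$. The largest color
of an attempt is even exactly if the positions at which it enters and leaves
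$\mathit{open}_j$ form a bad pair. A run with finitely many completed attempts
eventually has only color $1$ and is rejecting. In a run with infinitely many
attempts, the largest recurring color is the largest color of some attempt.

\emph{Player $\exists$ wins with lookahead $(t+1)^{m+1}+1$.} Whenever the run is
in $\iota$, the player sees the $(t+1)^{m+1}$ inputs that follow the current
one. They contain a bad pair, say of level $j$. The player moves to
$\mathit{wait}_j$ and enters $\mathit{open}_j$ at the first position of the
pair. The run returns to $\iota$ at the second position. So there are infinitely
many attempts, each with an even largest color, and the run is accepting.

\emph{Player $\forall$ wins if $k\leq(t+1)^m$.} The player follows the word
$(w_m\,(m+1,1))^\omega$ until the run enters $\mathit{wait}_{m+1}$, and plays
only $(1,1)$ afterwards.

Suppose that the run enters $\mathit{wait}_{m+1}$ on reading position $i$. At
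that time, only $k-1$ inputs after position $i$ have been fixed. Letters of
level $m+1$ are $(t+1)^m$ positions apart, so at most one of them occurs after
position $i$. The run therefore never returns to $\iota$ and is rejecting.

Otherwise the input is the periodic word, and all attempts have levels at most
$m$. A bad pair of such a level would lie within a copy of $w_m$, so there is
none. Hence every completed attempt has an odd largest color, and the run is
rejecting.
\end{proof}

\noindent\textbf{Proof of Lemma~\ref{lem:muller} (Hardness for explicit Muller
tables):}

\begin{proof}
We use the following observation (cf.~\cite{HKT12}). Player $\exists$ wins
$\Gamma_f(\A)$ for some $f$ if and only if there is a continuous function
$g:\Sigma_I^\omega\to\Sigma_O^\omega$ such that $\A$ accepts
$\alpha\otimes g(\alpha)$ for all $\alpha$. We call such a $g$ a \emph{solution}
for $\A$. A winning strategy clearly defines a solution. Conversely, by
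compactness, the letter of $g(\alpha)$ at position $j$ depends only on a prefix
of $\alpha$ whose length is bounded in terms of $j$. So $g$ is a strategy for
every $f$ that grows fast enough.

We reduce from deterministic safety automata $\mathcal{S}$. We may assume that
$\mathcal{S}$ has safe states $0,\ldots,e-1$, of which $0$ is initial, and a
single unsafe sink $\bot$. The Muller automaton $\mathcal{M}$ has one further
input letter $\#$ and one further output letter $!$. Its states are those of
$\mathcal{S}$, a new initial state $\iota$, states $t_0,\ldots,t_e$, and a sink
$\top$. The state $\bot$ remains a sink. For $a\in\Sigma_I$ and $b\in\Sigma_O$,
the other transitions are as follows.
\begin{itemize}
\item A safe state $q$ moves as in $\mathcal{S}$ on $(a,b)$. It moves to
$(q+1)\bmod e$ on $(\#,b)$, to $t_0$ on $(a,!)$, and to $\bot$ on $(\#,!)$.
\item The state $\iota$ moves to $\top$ on input $\#$, and behaves like state
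$0$ on inputs from $\Sigma_I$.
\item For $j<e$, the state $t_j$ moves to $t_{j+1}$ on input $\#$ and to $\top$
on any other input. The state $t_e$ moves to $\top$ on input $\#$ and to $\bot$
on any other input.
\end{itemize}
The accepting sets are $\{0,\ldots,e-1\}$ and $\{\top\}$. Clearly $\mathcal{M}$
can be built in polynomial time. From $t_0$, the run reaches $\bot$ if the next
$e+1$ inputs form a word in $\#^e\Sigma_I$, and it reaches $\top$ otherwise.

Put $\pad(a_0a_1\cdots)=a_0\#^ea_1\#^e\cdots$. On an input $\pad(\alpha)$, any
use of the output $!$ leads to $\bot$. If $!$ is not used, then $\mathcal{M}$
simulates $\mathcal{S}$ at the positions $(e+1)j$. As long as the simulation is
safe, each factor $\#^e$ takes the run through all safe states and back to where
it was. So $\mathcal{M}$ accepts on input $\pad(\alpha)$ exactly if $!$ is not
used and the simulated run of $\mathcal{S}$ is safe. Consequently, if $g'$ is a
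solution for $\mathcal{M}$, then mapping $\alpha$ to the letters of
$g'(\pad(\alpha))$ at the positions $(e+1)j$ is a solution for $\mathcal{S}$.

Conversely, let $g$ be a solution for $\mathcal{S}$, and fix $a\in\Sigma_I$ and
$b\in\Sigma_O$. We define $g'(\alpha')$ by cases. All positions that are not
mentioned receive the letter $b$.
\begin{itemize}
\item If $\alpha'$ starts with $\#$, then the run moves to $\top$ whatever the
output is.
\item If $\alpha'=\pad(\alpha)$, put letter $j$ of $g(\alpha)$ at position
$(e+1)j$, for all $j$. The run is accepting by the previous paragraph.
\item Otherwise $\alpha'=a_0\#^e\cdots a_{l-1}\#^ea_l\,\rho$ for unique
$l\geq 0$ and $a_0,\ldots,a_l\in\Sigma_I$, where $\rho$ has no prefix in
$\#^e\Sigma_I$. Let $\alpha=a_0\cdots a_la^\omega$. Put letter $j$ of
$g(\alpha)$ at position $(e+1)j$ for $j<l$, and put $!$ at position $(e+1)l$.
The run avoids $\bot$ up to that position because $g$ is a solution. It then
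moves to $t_0$ and on to $\top$.
\end{itemize}
In the last two cases, the first $(e+1)(j+1)+1$ letters of $\alpha'$ determine
the first $j+1$ letters of $\alpha$. They also determine whether the last case
applies with $l\leq j$, and if so, the value of $l$. As $g$ is continuous, so is
$g'$. Hence $g'$ is a solution for $\mathcal{M}$.
\end{proof}

\end{document}
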